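# Invariant circles near a non-split separatrix: an $L^p$ criterion, positive density, and arbitrary transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-split separatrix of a smooth area-preserving map has two invariants: the saddle exponent $\nu$ and a boundary transition $b$, which is a circle diffeomorphism. Kong and Wang proved that invariant circles accumulate on the separatrix if the saddle is smoothly linearizable and $b^{(4)}$ is small in $L^\infty$. We remove the linearization hypothesis, replace $L^\infty$ by $L^p$ for any $p>1$, and show that the circles have positive Lebesgue density. The statement is false for every $p<1$. We also treat transitions of any size. Every $b$ gives positive density when $\nu$ is large, and every $b$ other than a translation gives instability when $\nu$ is small. The density equals one exactly when $b$ is a translation.

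## 1. Introduction

### Setting

Smooth means $C^\infty$. We write $\mathbb T=\mathbb R/\mathbb Z$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb T)}$, and $\langle x\rangle$ is the distance from $x$ to $\mathbb Z$.

Let $f$ be a smooth surface diffeomorphism preserving an area form, and let $o$ be a fixed point with eigenvalues $e^{\pm\nu}$, $\nu>0$. Suppose that an unstable branch of $o$ is also a stable branch. Its union with $o$ is a Jordan curve $\Sigma$ with one corner, called a *non-split separatrix*. We work on the side of $\Sigma$ on which the corner is convex.

Fix a Riemannian metric, and let $\mathcal N_\delta$ be the set of points on that side with $0<\operatorname{dist}(\cdot,\Sigma)<\delta$. Fix a small $\delta_0$.

- An *invariant circle* is an $f$-invariant Jordan curve that is essential in the annulus $\mathcal N_{\delta_0}$.
- It is a *KAM circle* if it is smooth and $f$ is smoothly conjugate on it to a Diophantine rotation.
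- $\Sigma$ is *stable* if every $\mathcal N_\delta$ contains an invariant open set that contains some $\mathcal N_{\delta'}$. Otherwise it is *unstable*, and then invariant circles do not accumulate on it.

Let $\mathcal K$ be the union of the KAM circles. Let $\Omega\subset(0,1)$ be the set of their rotation numbers, with the circles oriented by the motion on $\Sigma$. We say that *KAM circles have positive density* if
$$
\liminf_{\delta\to0}\frac{|\mathcal K\cap\mathcal N_\delta|}{|\mathcal N_\delta|}>0
\qquad\text{and}\qquad
\liminf_{\delta\to0}\frac{|\Omega\cap(0,\delta)|}{\delta}>0 .
$$
Lower bounds refer to inner measure and upper bounds to outer measure.

The branch has smooth regular parametrizations $W^u,W^s:[0,\infty)\to\Sigma$ with $f(W^u(t))=W^u(e^\nu t)$ and $f(W^s(t))=W^s(e^{-\nu}t)$. They are unique up to rescaling $t$. The *boundary transition* $b$ is defined by
$$
W^u(e^{\nu x})=W^s(e^{-\nu b(x)}).
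$$
It is a smooth increasing diffeomorphism of $\mathbb R$ with $b(x+1)=b(x)+1$, defined up to composition with translations. It is the map used in [KW], and it is the Mather invariant [Ma] of $f|_\Sigma$.

### Previous results

Katok and Krikorian [KK] considered time-one maps of small periodic perturbations of an autonomous Hamiltonian flow, where the perturbation preserves $\Sigma$. They found invariant circles of positive total area in every neighbourhood of $\Sigma$. They also constructed an example in which $\Sigma$ is unstable.

The best known criterion is due to Kong and Wang [KW]. It has two hypotheses:

1. $f$ is smoothly and symplectically conjugate to its linear part near $o$, so that all Birkhoff invariants of the saddle vanish;
2. $\|b^{(4)}\|_\infty$ is below an unspecified threshold depending on $\nu$.

For some $\alpha$ of constant type and all large $k$, they obtain a KAM circle with rotation number $1/(k-\alpha)$ at Hausdorff distance $O(e^{-k\nu/2})$ from $\Sigma$. Positive area then follows from the theorem of Fayad and Krikorian [FK], with no bound on the density. They apply the criterion to answer a question of Herman [H83, II.4.7].

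### New results

No linearization hypothesis is made anywhere in this paper. Put
$$
\mathcal E_p=\|b'''\|_p+\nu^{-1}\|b^{(4)}\|_p .
$$

**Theorem 1.** *For every $p>1$ and $c_0>0$ there is $\varepsilon=\varepsilon(p,c_0)>0$ with the following property. Suppose that $\mathcal E_p\le\varepsilon$ and that $\langle n\alpha\rangle\ge c_0/n$ for all $n\ge1$. Then for all large $k$ there is a KAM circle $\Gamma_k$ with rotation number $1/(k-\alpha)$ and*
$$
C^{-1}e^{-k\nu/2}\le d_H(\Gamma_k,\Sigma)\le Ce^{-k\nu/2},
$$
*where $C$ does not depend on $k$. Moreover, KAM circles have positive density.*

Since $\mathcal E_p\le(1+\nu^{-1})\|b^{(4)}\|_\infty$, this contains the criterion of [KW]. Replacing $f$ by $f^M$ multiplies $\mathcal E_p$ by $M^2$, so it is never necessary to pass to an iterate. The next theorem shows that the critical exponent is $p=1$ and that the factor $\nu^{-1}$ is optimal as $\nu\to0$.

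**Theorem 2.** *There are smooth area-preserving diffeomorphisms of $\mathbb T\times\mathbb R$, isotopic to the identity, with an unstable non-split separatrix and with the following invariants.*

*(a) For every $\nu>0$ there is a sequence of examples with exponent $\nu$ such that $\mathcal E_p\to0$ for all $0<p<1$, and $b-\mathrm{id}\to0$ in $W^{s,1}$ for all $s<4$.*

*(b) For every $\nu\le1$ there is an example with exponent $\nu$ and $\|b^{(4)}\|_\infty=8\pi^2\nu$.*

Transitions of arbitrary size are governed by the *limit map*
$$
F_{\nu,b}(x,r)=\bigl(b(x)+r',\,r'\bigr),\qquad r'=r-\nu^{-1}\log b'(x),
\tag{1}
$$
on $\mathbb T\times\mathbb R$. Changing $b$ by translations conjugates $F_{\nu,b}$ by a translation. A *KAM graph* is a smooth invariant graph on which the map is smoothly conjugate to a Diophantine rotation.

**Theorem 3.**

*(a) If $F_{\nu,b}$ has a KAM graph, then KAM circles have positive density.*

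*(b) If $F_{\nu,b}$ has no invariant Lipschitz graph, then $\Sigma$ is unstable.*

*(c) For every $b$ there is $\nu_+(b)<\infty$ such that KAM circles have positive density whenever $\nu\ge\nu_+(b)$. On the other hand, $\Sigma$ is unstable whenever*
$$
\nu\le\max_x\frac{b''(x)}{b'(x)(1+b'(x))}.
$$
*This maximum is positive unless $b$ is a translation.*

*(d) The ratio $|\mathcal K\cap\mathcal N_\delta|/|\mathcal N_\delta|$ tends to $1$ if and only if $b$ is a translation. For any other $b$, even the union of all invariant circles has upper density less than $1$.*

Herman's family is
$$
f_\lambda(x,y)=(x+y,\;y+\varphi_\lambda(x+y)),\qquad \varphi_\lambda=g_\lambda+g_\lambda^{-1}-2\,\mathrm{id},
$$
with $\varphi_\lambda$ extended periodically. The $g_\lambda$ are increasing diffeomorphisms of $[0,1]$ built from fixed cutoffs. We use only the following properties, whose constants are independent of $\lambda$:

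- $g_\lambda(x)=(1+\lambda)x$ on $[0,d]$, and $1-g_\lambda(x)=(1-x)/(1+\lambda)$ on $[1-d,1]$;
- $g_\lambda-\mathrm{id}\ge c_K\lambda$ on each compact $K\subset(0,1)$;
- $\|g_\lambda-\mathrm{id}\|_{C^j}\le C_j\lambda$ for every $j$.

The graph of $g_\lambda-\mathrm{id}$ is a non-split separatrix. Herman asked whether a window of small nonzero rotation numbers is free of invariant circles, and [KW] shows that it is not. In fact sufficiently small windows are almost full.

**Theorem 4.** *For Herman's family,* $\displaystyle\lim_{\lambda\to0}\ \liminf_{\delta\to0}\frac{|\Omega_\lambda\cap(0,\delta)|}{\delta}=1$.

We do not decide the endpoint $p=1$, or the case in which $F_{\nu,b}$ has invariant graphs but no KAM graph. We do not treat the two-saddle islands of [KW].

The renormalization in Section 2 follows [KK] and [KW]. The map (1) is, in other coordinates, the leading term of the return map in [KW]. The main new step is the a priori estimate of Section 4. The strategy of differentiating a functional equation for the circle map, both to construct and to exclude invariant graphs, is Herman's [H83, H86].

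## 2. Renormalization

A *twist map* is a smooth diffeomorphism $H=(H_1,H_2)$ of $\mathbb T\times\mathbb R$, isotopic to the identity and given with a lift, such that $DH^{\pm1}$ are bounded and $\inf\partial_rH_1>0$. We use two classical facts of Birkhoff theory [H83, Ch. I–II].

**(B1)** The continuous invariant graphs of a twist map are uniformly Lipschitz. Graphs with different rotation numbers are disjoint and ordered by rotation number. A KAM graph is the only invariant graph with its rotation number.

**(B2)** Let $W$ be an invariant open set with $\{r<r_-\}\subset W\subset\{r<r_+\}$. Suppose that $H$ preserves a smooth area form of finite mass on $\{r<r_+\}$. Then $\partial W$ contains an invariant graph.

A KAM graph with rotation number $\alpha$ has a *parametrization* $K=(h,u\circ h)$ with $H\circ K=K(\cdot+\alpha)$, where $h$ lifts a circle diffeomorphism. The *intersection property* means that every essential Jordan curve meets its image.

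The map $F=F_{\nu,b}$ is a twist map. It preserves $e^{\nu r}dx\wedge dr$, which gives finite mass to the region below any essential curve. Hence $F$ has the intersection property.

### The return map

By the smooth symplectic Sternberg theorem [Ch, BLW], there is a chart $(Q,P)$ at $o$ in which the area form is a constant multiple of $dQ\wedge dP$ and
$$
f(Q,P)=(e^{\vartheta(v)}Q,\,e^{-\vartheta(v)}P),\qquad v=QP,
$$
with $\vartheta$ smooth and $\vartheta(0)=\nu$. After multiplying $Q$ and $P$ by constants, we may assume that this holds on $[-e^{3\nu},e^{3\nu}]^2$ and that $\Sigma$ meets this square exactly in the two nonnegative half-axes.

For small $|v|$ and $|x|,|y|\le1$, put
$$
\iota(x,v)=(e^{\vartheta(v)x},\,ve^{-\vartheta(v)x}),\qquad
\iota_s(y,v)=(ve^{\vartheta(v)y},\,e^{-\vartheta(v)y}).
$$
Extend $\iota$ to all $x\in\mathbb R$ by $\iota(x+1,v)=f(\iota(x,v))$, and extend $\iota_s$ in the same way. Both are local diffeomorphisms, and both pull the area form back to the same constant multiple of $\vartheta(v)\,dx\wedge dv$. On $v=0$ they parametrize $\Sigma\setminus\{o\}$ bijectively, with $\iota(x,0)=\iota_s(b(x),0)$.

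Hence, for small $|v|$, there is a smooth map $\mathcal P$ commuting with $x\mapsto x+1$ such that $\iota=\iota_s\circ\mathcal P$ and $\mathcal P(x,0)=(b(x),0)$. Area preservation gives
$$
\mathcal P_2(x,v)=v\,\varpi(x,v),\qquad \varpi \text{ smooth},\qquad \varpi(x,0)=1/b'(x).
$$

For $v>0$ we use $r=\log v/\vartheta(v)$ as the vertical coordinate. Then $r\to-\infty$ as $v\to0$, and $v\asymp e^{\nu r}$. The normal form gives
$$
\iota(x,r)=(e^{\vartheta x},e^{\vartheta(r-x)})\quad\text{for } r\le x\le0,
\qquad\text{hence}\qquad \iota_s(y,r)=\iota(y+r,r).
$$
Define $\mathcal R(x,r)=(\mathcal P_1+r',r')$, where $r'$ is the value of $r$ at $\mathcal P_2$. Then
$$
\iota\circ\mathcal R=\iota,\qquad \iota(x+1,r)=f(\iota(x,r)).
\tag{2}
$$

Let $\rho=\nu^{-1}\log v$. The map $\mathcal P$ sends $\rho$ to $\rho+\nu^{-1}\log\varpi(x,e^{\nu\rho})$. Also $r-\rho=\rho\,(\nu/\vartheta(e^{\nu\rho})-1)$ is $O(|\rho|e^{\nu\rho})$, and so is each of its derivatives. Thus $\mathcal R-F$ tends to $0$ with all derivatives as $r\to-\infty$.

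By cutting off $\mathcal R-F$ at a low level, we regard $\mathcal R$ as a twist map of the whole cylinder. Fix $r_1$ far below the cutoff. On $\{r<r_1\}$ the map $\mathcal R$ preserves $\vartheta\,dx\wedge dv$, so it has the intersection property there. For integers $k\to\infty$,
$$
\mathcal R_k(x,r):=\mathcal R(x,r-k)+(k,k)\longrightarrow F(x,r)
\quad\text{in } C^\infty \text{ on compact sets}.
\tag{3}
$$
Let $\Pi=[-1,0)\times(-\infty,r_1)$. On $\Pi$ we have $\operatorname{dist}(\iota,\Sigma)\asymp e^{\nu r}$, and the pulled-back area is comparable to $e^{\nu r}dx\,dr$.

**Lemma 1.** *For $r_1$ low enough and $\delta_0$ small enough, the following hold.*

*(a) Let $\widetilde\Gamma\subset\mathbb R\times(-\infty,r_1)$ be the lift of an invariant graph of $\mathcal R$. Then $\Gamma=\iota(\widetilde\Gamma)$ is an essential $f$-invariant Jordan curve. The map $\iota$ is injective on $\Pi$, and $\Gamma\cap\iota(\Pi)=\iota(\widetilde\Gamma\cap\Pi)$.*

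*(b) Every invariant circle arises in this way. If $\Sigma$ is stable, then $\mathcal R$ has arbitrarily low invariant graphs.*

*(c) For large $k$, a KAM graph of $\mathcal R_k$ with rotation number $\alpha$, lying in a fixed compact set, gives a KAM circle with rotation number $1/(k-\alpha)$ and $d_H(\Gamma,\Sigma)\asymp e^{-k\nu/2}$.*

*Proof.* (a) Put $\sigma(x,r)=x-r$. Then $\sigma\circ\mathcal R=\mathcal P_1\le\sigma-1$ on $\{r<r_1\}$. So each $\mathcal R$-orbit in $\widetilde\Gamma$ meets
$$
\mathcal D=\{r<r_1,\ \sigma\ge0>\sigma\circ\mathcal R\}\supset\Pi
$$
exactly once.

We claim that $\iota$ is injective on $\mathcal D$. The part $\{r\le x\le0\}$ is mapped injectively into the square $[0,1]^2$, by the explicit formula. The remaining part is $\{x>0,\ \mathcal P_1<0\}$. It is a thin strip along the compact arc $\{0\le x\le b^{-1}(0),\ v=0\}$, so $\iota$ embeds it. Its image misses the square: near the first end $Q>1$, near the second end $P>1$, and in between the arc is at positive distance from the square. This proves the claim.

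By (2), $\iota$ therefore induces a continuous injection of the circle $\widetilde\Gamma/\mathcal R$, with $f$-invariant image $\iota(\widetilde\Gamma\cap\mathcal D)$. This gives the statements about $\Pi$. The curve crosses $\iota(\Pi)$ exactly once, so it is essential.

(b) Let $W$ be an invariant open set with $\mathcal N_{\delta'}\subset W\subset\mathcal N_\delta$, where $\delta$ is small. By (2), $\widetilde W=\iota^{-1}(W)$ descends to the cylinder. Looking at $\Pi$, we see that it contains the lower end and lies in $\{e^{\nu r}\le C\delta\}$. It is $\mathcal R$-invariant by (2). By (B2), $\partial\widetilde W$ contains an invariant graph $\widetilde\Gamma$. This proves the second assertion.

If $W$ is the annulus between $\Sigma$ and an invariant circle $\Gamma$, then the Jordan curve $\iota(\widetilde\Gamma)$ lies in $\partial W\setminus\Sigma=\Gamma$. So it equals $\Gamma$.

(c) Translate the parametrization of the graph by $(0,-k)$, and call the result $K$. Then $\mathcal R\circ K=K(\cdot+\alpha-k)$. By (a) and (2), $c(t)=\iota(K((k-\alpha)t))$ is a smooth embedding of $\mathbb T$, and $f(c(t))=c(t+1/(k-\alpha))$. The number $1/(k-\alpha)$ is Diophantine because $\alpha$ is.

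On this curve $v\asymp e^{-k\nu}$. Its points are within $O(v)$ of $\Sigma$ outside the square, and within $O(\min(Q,P))=O(\sqrt v)$ of $\Sigma$ inside it. Being essential, it meets every transversal to $\Sigma$; in the square we use the lines $Q-P=\text{const}$. Thus $d_H=O(e^{-k\nu/2})$. Finally, $\max(Q,P)\ge\sqrt v$ shows that its distance from $o$ is at least $ce^{-k\nu/2}$. ∎

## 3. From one KAM graph to positive density

We use Moser's small twist theorem [Mo, Theorems 1–3] in the following standard form.

**(M)** There is an integer $l$ such that for each $\eta\in(0,\frac12)$ there is $\delta(\eta)>0$ with the following property. Let $0<\gamma\le1$ and $\beta\in\mathbb R$. Let
$$
H(\theta,J)=\bigl(\theta+\beta+\gamma(J+A_1),\ J+\gamma A_2\bigr)
$$
be a smooth embedding of $\mathbb T\times[-2,2]$ with the intersection property and with $\|A_i\|_{C^l}\le\delta(\eta)$. Then for every $\alpha$ in
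$$
\mathcal A(\beta,\gamma,\eta)=\{\alpha:\ |\alpha-\beta|\le\gamma/2,\ \ \langle n\alpha\rangle\ge\gamma\eta n^{-3/2}\ \text{ for all } n\ge1\}
$$
there is a map $K$ with $H\circ K=K(\cdot+\alpha)$ such that $K(t)-(t,(\alpha-\beta)/\gamma)$ is periodic with $C^8$ norm at most $\eta$.

Each $n$ excludes at most $\gamma n+2$ intervals of length $2\gamma\eta n^{-5/2}$. Hence
$$
|\mathcal A(\beta,\gamma,\eta)|\ge\gamma(1-C\eta).
\tag{4}
$$

The following regularity statement is well known. We include a short proof in the manner of Alazard and Shao [AS].

**Lemma 2.** *Let $H$ be smooth and preserve a smooth area form. Let $K$ be a $C^8$ immersion with $K(t+1)=K(t)+(1,0)$ and $H\circ K=K(\cdot+\alpha)$, where $\langle n\alpha\rangle\ge cn^{-3/2}$. Then $K$ is smooth.*

*Proof.* We use Bony's paraproducts $T_a$ on the Zygmund spaces $C^s_*$ [Bo; AS, §3]. They have the following properties.

- $T_a$ preserves each $C^s_*$ when $a$ is bounded, and $T_1-I$ is smoothing.
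- $T_aT_{a'}-T_{aa'}$ gains $\rho$ derivatives when $a,a'\in C^\rho_*$ with $\rho>0$.
- $\Phi(t,V)-T_{\partial_V\Phi(t,V)}V\in C^{2s}_*$ when $\Phi$ is smooth and $V\in C_*^s$ with $s>0$.

Suppose that $V=K-(t,0)\in C^s_*$ with $s\ge8$. A superscript $+$ denotes the shift by $\alpha$. Complete $K'$ to a frame $M\in C^{s-1}_*$ of unit area. Then
$$
DH(K)M=M^+\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad \tau\in C^{s-1}_*.
$$
We have $V^+-T_{DH(K)}V\in C^{2s}_*$. Therefore $\xi=T_{M^{-1}}V$ satisfies
$$
\xi_2^+-\xi_2\in C_*^{2s-1},\qquad \xi_1^+-\xi_1-T_\tau\xi_2\in C_*^{2s-1}.
$$
By Fourier series, inverting $\xi\mapsto\xi^+-\xi$ loses at most three derivatives. So $\xi\in C_*^{2s-7}$. Since $V-T_M\xi\in C^{2s-1}_*$, we get $V\in C_*^{2s-7}\subset C_*^{s+1}$. Now iterate. ∎

**Lemma 3.** *Let a twist map $H$ have a KAM graph with parametrization $K$ and rotation number $\alpha$. Let $H_n\to H$ in $C^\infty$ on a neighbourhood of the graph. Assume that on this neighbourhood $H$ and the $H_n$ have the intersection property, and that each $H_n$ preserves a smooth area form.*

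*Then for each $\epsilon>0$ there is a compact set $\mathcal A$, of positive measure and diameter at most $1$, with the following property. For all large $n$ and all $\alpha'\in\mathcal A$, the map $H_n$ has a KAM graph with rotation number $\alpha'$ whose parametrization is $\epsilon$-close to $K$ in $C^2$. If $\alpha$ is of constant type, we can arrange $\alpha\in\mathcal A$.*

*Proof.* In the coordinates $(\theta,I)\mapsto K(\theta)+(0,I)$,
$$
H(\theta,I)=\bigl(\theta+\alpha+c(\theta)I+O(I^2),\ d_1(\theta)I+d_2(\theta)I^2+O(I^3)\bigr),
$$
with $c>0$ and $d_1>0$. We make three changes of variable. Each is found by solving a cohomological equation over the Diophantine rotation $\alpha$.

1. A change $I\mapsto e_0(\theta)I$ with $e_0>0$ makes $d_1$ constant. The intersection property for the circles $I=\text{const}$ forces $d_1=1$.
2. A change $\theta\mapsto\theta+e_1(\theta)I$ replaces $c$ by its positive mean. Rescaling $I$ then gives $c=1$.
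3. A change $I\mapsto I+e_2(\theta)I^2$ makes $d_2$ constant. The intersection property forces $d_2=0$.

With $I=\gamma J$, the map $H$ has the form in (M), with $\beta=\alpha$ and $\|A_i\|_{C^l}=O(\gamma)$. Choose $\eta$ small, then $\gamma$ small, then $n$ large. Apply (M), (4) and Lemma 2 to $H_n$, with $\mathcal A=\mathcal A(\alpha,\gamma,\eta)$. The resulting parametrizations are $O(\eta+\gamma)$-close to $K$ in $C^2$. If $\alpha$ is of constant type, it belongs to $\mathcal A$ once $\gamma\eta$ is small. ∎

**Lemma 4.** *Let $\mathcal A$ be compact, of positive measure and of diameter at most $1$. Suppose that for all large $k$ and all $\alpha\in\mathcal A$, the map $\mathcal R_k$ has a KAM graph with rotation number $\alpha$, lying in a fixed compact set, with $h'\ge1/\varkappa$. Then:*

*(a) for each large $k$, the union of these graphs has Lebesgue measure at least $(1-o(1))|\mathcal A|/\varkappa^2$;*

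*(b) $\liminf_{\delta\to0}|\Omega\cap(0,\delta)|/\delta\ge|\mathcal A|$;*

*(c) KAM circles have positive density.*

*Proof.* (a) Fix $k$. Denote the graph functions by $u_\alpha$, the induced circle maps by $g_\alpha$, and the conjugacies by $h_\alpha$. Let $\alpha<\beta$ be in $\mathcal A$. The measure $(h_\beta^{-1})'dx$ is $g_\beta$-invariant, and $\partial_r(\mathcal R_k)_1=1+o(1)$ by (3). Hence
$$
\beta-\alpha=\int_0^1\bigl(h_\alpha^{-1}\circ g_\beta-h_\alpha^{-1}\circ g_\alpha\bigr)(h_\beta^{-1})'\,dx
\le(1+o(1))\varkappa^2\int_0^1(u_\beta-u_\alpha)\,dx .
$$
By (B1) and the Arzelà–Ascoli theorem, $\alpha\mapsto u_\alpha$ is continuous and increasing. Put $I(\alpha)=\int u_\alpha$. The union of the graphs is the region between the two extreme graphs with the open annuli corresponding to the gaps of $\mathcal A$ removed. Its measure is therefore $|I(\mathcal A)|$. The displayed inequality bounds the Lipschitz constant of $I^{-1}$, which gives (a).

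(b) By Lemma 1(c), $\Omega$ contains the disjoint sets $\{1/(k-\alpha):\alpha\in\mathcal A\}$. Their measures are $(1+o(1))|\mathcal A|/k^2$. Sum over $k\ge1/\delta+C$.

(c) Translate the set in (a) by $(0,-k)$ and map its part in $\Pi$ by $\iota$. This gives a subset of $\mathcal K\cap\mathcal N_{Ce^{-k\nu}}$ of area at least $ce^{-k\nu}$, for every large $k$. Since $|\mathcal N_\delta|\asymp\delta$, this and (b) prove (c). ∎

**Proof of Theorem 3(a).** By (3), Lemma 3 applies with $H=F$ and $H_k=\mathcal R_k$. Then apply Lemma 4. ∎

## 4. Proof of Theorem 1

**Proposition 5.** *Under the hypotheses of Theorem 1, $F_{\nu,b}$ has a KAM graph with rotation number $\alpha$.*

This implies Theorem 1. Lemma 3 gives a KAM graph of $\mathcal R_k$ with rotation number $\alpha$ for every large $k$, and Lemma 1(c) turns it into $\Gamma_k$. Theorem 3(a) gives positive density.

After decreasing $p$, fix exponents $1<q<s<p\le4/3$. In this section, constants $C$ depend only on $p,q,s,c_0$, and constants $C_N$ depend also on $N$. None of them depends on $\nu$.

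### 4.1. Small divisors

For a smooth periodic function $\xi$ with mean $\bar\xi$, write
$$
\xi^\pm=\xi(\cdot\pm\alpha),\qquad \nabla\xi=\xi-\xi^-,\qquad [\xi]=\|(\nabla\xi)'\|_q .
$$
Let $\Delta_j$, $j\ge0$, be smooth Littlewood–Paley projections to the frequencies $2^{j-1}\le|n|\le2^{j+1}$, with $\sum_j\Delta_j\xi=\xi-\bar\xi$. The Littlewood–Paley theorem states that $\|(\sum_j|\Delta_j\xi|^2)^{1/2}\|_t\asymp\|\xi-\bar\xi\|_t$ for $1<t<\infty$. With Minkowski's inequality it gives
$$
\sum_j\|\Delta_j\xi\|_t^2\le C_t\|\xi\|_t^2\quad(1<t\le2),\qquad
\|\xi-\bar\xi\|_t^2\le C_t\sum_j\|\Delta_j\xi\|_t^2\quad(2\le t<\infty).
\tag{5}
$$

By Dirichlet's theorem and the hypothesis on $\alpha$, there are integers $1\le q_j\le2^{j+3}$ and numbers $\delta_j\equiv q_j\alpha\pmod 1$ with
$$
c_02^{-j-3}\le|\delta_j|\le2^{-j-3}.
$$
Put $D_j\xi=\xi(\cdot+\delta_j)-\xi$. Then $\|2^jD_j\xi\|_t\le\|\xi'\|_t$ for $t\ge1$.

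**Lemma 6.**

*(a) $\|\Delta_j\xi\|_\infty\le C2^j\|\Delta_j\nabla\xi\|_q$.*

*(b) $\|\xi-\bar\xi\|_N\le C\sqrt N\,[\xi]$ for $2\le N<\infty$. If $[\xi]\le1$, then $\|e^{\pm(\xi-\bar\xi)}\|_N\le C_N$.*

*(c) $\sum_j\|D_j\xi\|_\infty^2\le C[\xi]^2$.*

*(d) $\|\xi-\bar\xi\|_{16}^2\le C\sum_j\|\Delta_jD_j\xi\|_{16}^2$.*

*(e) Suppose that $q<t\le2\le N<\infty$ and $1/t+1/N\le1/q$. Then for every smooth periodic $B$,*
$$
\sum_j\|\Delta_j(B\,2^jD_j\xi)\|_q^2\le C_{t,N}\|B\|_N^2\|\xi'\|_t^2 .
$$

*Proof.* The points $n\alpha$ with $|n|\le2^{j+1}$ are $c2^{-j}$-separated in $\mathbb T$. So the $m$-th smallest of the numbers $\langle n\alpha\rangle$, $0<|n|\le2^{j+1}$, is at least $cm2^{-j}$. In particular, $\sum\langle n\alpha\rangle^{-q}\le C2^{jq}$ over this range. Put $z_j=\|\Delta_j(\nabla\xi)'\|_q$. By (5), $\sum z_j^2\le C[\xi]^2$.

(a) Let $y_j$ be the $\ell^1$ norm of the Fourier coefficients of $\Delta_j\xi$. The multiplier of $\nabla$ has modulus at least $4\langle n\alpha\rangle$. The Hölder and Hausdorff–Young inequalities give $y_j\le C2^j\|\Delta_j\nabla\xi\|_q$. In the same way they give $y_j\le Cz_j$.

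(b) The function $\Delta_j\xi$ is a convex combination of monomials of modulus $y_j$ with frequencies in the $j$-th block. So $\xi-\bar\xi$ is an average of series $\sum_j y_j\epsilon_je^{2\pi in_jt}$ with $|\epsilon_j|=1$ and $2^{j-1}\le|n_j|\le2^{j+1}$. Splitting by $j$ modulo $3$ and by the sign of $n_j$ writes each of these as six lacunary series. Zygmund's inequality [Z, Ch. V, §8] bounds their $L^N$ norms by $C\sqrt N(\sum y_j^2)^{1/2}$. The exponential bound follows by expanding the exponential.

(c) The multiplier of $D_j$ is bounded by $C\min(2^{-j}|n|,\ 2^j\langle n\alpha\rangle,\ 1)$. For $i\le j$ this gives $\|D_j\Delta_i\xi\|_\infty\le C2^{i-j}z_i$. For $i>j$, the argument of (a) gives
$$
\|D_j\Delta_i\xi\|_\infty\le C\Bigl(\sum_{m\ge1}\min(2^{j-i},1/m)^q\Bigr)^{1/q}z_i\le C2^{-(i-j)(1-1/q)}z_i .
$$
Sum over $i$ and use Young's convolution inequality in $\ell^2$.

(d) For $2^{j-2}\le|n|\le2^{j+2}$ we have $c_0/32\le|n\delta_j|\le1/2$. So a cutoff of $(e^{2\pi in\delta_j}-1)^{-1}$ to this range is a uniformly smooth function of $2^{-j}n$, and its convolution kernel is bounded in $L^1$. Thus $\|\Delta_j\xi\|_{16}\le C\|\Delta_jD_j\xi\|_{16}$. Apply (5).

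(e) Write $2^jD_j\xi=L_j+\sum_{i\ge j-3}2^jD_j\Delta_i\xi$. The $i$-th term of the sum has $L^t$ norm at most $C2^{j-i}\|\Delta_i\xi'\|_t$. Its contribution is bounded using Hölder's inequality, Young's inequality and (5).

The function $L_j$ has frequencies $|n|\le2^{j-3}$. It satisfies $|L_j|\le C\mathcal M\xi'$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. With $B_j=\sum_{|i-j|\le2}\Delta_iB$ we have $\Delta_j(BL_j)=\Delta_j(B_jL_j)$. Since $q\le2$,
$$
\Bigl(\sum_j\|B_jL_j\|_q^2\Bigr)^{1/2}
\le C\Bigl\|\Bigl(\sum_j|B_j|^2\Bigr)^{1/2}\mathcal M\xi'\Bigr\|_q
\le C_{t,N}\|B\|_N\|\xi'\|_t .\qquad∎
$$

### 4.2. The functional equation

Let $r=u(x)$ be an invariant graph of $F$, and let $g$ be the induced circle map. By (1),
$$
g=b+u\circ g,\qquad u\circ g=u-\nu^{-1}\log b'.
\tag{6}
$$
Eliminating $u$ gives
$$
g+b\circ g^{-1}=\Psi:=\mathrm{id}+b-\nu^{-1}\log b'.
\tag{7}
$$
Assume $\mathcal E_p\le\varepsilon\le1/2$. By periodicity, $\|b'-1\|_\infty\le\|b''\|_\infty\le\|b'''\|_p\le\|b^{(4)}\|_p$. Hence $\|(\log b')'''\|_p\le C\|b^{(4)}\|_p$, and
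$$
\|b'-1\|_\infty+\|b''\|_\infty+\|b'''\|_p+\|\Psi'''\|_p\le C\varepsilon .
\tag{8}
$$

Suppose now that the graph is a KAM graph with rotation number $\alpha$, so that $g\circ h=h^+$. Put
$$
\phi=\log h',\qquad G=\phi^+-\phi=\log g'\circ h,\qquad w=g''\circ h .
$$
Differentiate (7) twice and compose with $h$. This gives
$$
w-\Lambda w^-=\psi,\qquad
\Lambda=(e^{-3G}\,b'\circ h)^-,\qquad
\psi=\Psi''\circ h-(e^{-2G}\,b''\circ h)^- .
\tag{9}
$$
Let $\chi$ be $3\phi+\nu\,u\circ h$ minus its mean, and put $A=e^\chi$. The second equation in (6) shows that $\Lambda=A^-/A$, that is, $\nabla\chi=-\log\Lambda$. Direct differentiation gives
$$
\begin{aligned}
G'&=e^{\phi-G}w,\\
(\log\Lambda)'&=\bigl(e^\phi\,(b''/b')\circ h-3G'\bigr)^-,\\
\psi'&=e^\phi\,\Psi'''\circ h-\bigl(e^{\phi-2G}\,b'''\circ h-2e^{-2G}G'\,b''\circ h\bigr)^- .
\end{aligned}
\tag{10}
$$

### 4.3. The critical estimate

Put $Y=[\phi]+\|w\|_8$. A bound on $Y$ does not bound $h'$ pointwise. It only bounds all its moments, and we show that this is enough.

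**Lemma 7.** *There is $\kappa=\kappa(p,q,s,c_0)>0$ such that $Y\le\kappa$ and $\varepsilon\le\kappa$ imply $Y+[\chi]\le C\varepsilon$.*

*Proof.* **Step 1: weights.** By Lemma 6(b) and $\int e^\phi=1$, we have $\|e^{\pm\phi}\|_N\le C_N$ for all $N<\infty$. Since $G$ has mean zero, $\|G\|_\infty\le\|G'\|_q=[\phi]\le1$. From (8) and (10),
$$
[\phi]\le\|G'\|_2\le C\|w\|_8,\qquad [\chi]+\|\Lambda'\|_2\le C(\varepsilon+\|w\|_8).
\tag{11}
$$
So $\|A^{\pm1}\|_N\le C_N$ as well, provided $\kappa$ is small.

Call a *weight* the exponential of a fixed linear combination of shifts of $\phi$ and $\chi$. Weights are bounded in every $L^N$ with $N<\infty$. For a periodic function $\Theta$, a change of variables gives $\|e^{\phi/p}\,\Theta\circ h\|_p=\|\Theta\|_p$. Since $s<p$, every weight $\mathsf e$ satisfies
$$
\|\mathsf e\;\Theta\circ h\|_s\le C\|\Theta\|_p .
\tag{12}
$$
In particular $\|\psi'\|_s\le C\varepsilon$. Fix $N$ with $1/s+1/N\le1/q$, and note that $1/2+1/4\le1/q$. Then
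$$
X:=\|A\|_N\|\psi'\|_s+\|Aw^-\|_4\|\Lambda'\|_2\le C(\varepsilon+\|w\|_8^2).
$$

**Step 2: differences.** Put $m=Aw$, $A_j=A(\cdot+\delta_j)$ and $x_j=\|D_j\chi\|_\infty$. By Lemma 6(c), $\sum x_j^2\le C[\chi]^2$. Also $|A_j-A|\le Cx_jA$.

Apply $D_j$ to (9), multiply by $A_j$, and use $\Lambda(\cdot+\delta_j)=A_j^-/A_j$. This gives
$$
\nabla(A_jD_jw)=A_j\,(D_j\psi+w^-D_j\Lambda).
$$
Moreover,
$$
D_jm=A_jD_jw+(A_j/A-1)\,m .
$$
Estimate $\Delta_j(A_jD_jw)$ by Lemma 6(a), and then replace $A_j$ by $A$. The replacement costs at most $Cx_jX$, by Hölder's inequality. We obtain
$$
\|\Delta_jD_jm\|_{16}\le C\|\Delta_j(A\,2^jD_j\psi)\|_q+C\|\Delta_j(Aw^-\,2^jD_j\Lambda)\|_q+Cx_j\bigl(X+\|m\|_{16}\bigr).
$$
Take the $\ell^2$ norm in $j$. Lemma 6(d) and (e) give
$$
\|m-\bar m\|_{16}\le CX+C[\chi]\,\|m\|_{16}.
$$

**Step 3: the mean.** Since $\int g''\,dx=0$, we have $\int e^{\phi-\chi}m\,dt=0$. Also $\int e^{\phi-\chi}\ge(\int e^{\chi-\phi})^{-1}\ge c$. Hence $|\bar m|\le C\|m-\bar m\|_2$.

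For small $\kappa$, (11) allows us to absorb the term $C[\chi]\|m\|_{16}$. Therefore
$$
\|w\|_8\le\|A^{-1}\|_{16}\|m\|_{16}\le C(\varepsilon+\|w\|_8^2).
$$
For small $\kappa$ this gives $\|w\|_8\le C\varepsilon$, and (11) completes the proof. ∎

### 4.4. Higher derivatives

Below, $C_b$ denotes a constant that may also depend on $\nu$ and on an upper bound for $\|b'\|_{C^{12}}$.

**Lemma 8.** *If $Y\le\kappa$ and $\varepsilon$ is small enough in terms of $p,q,s,c_0$, then $\|\phi^{(8)}\|_2\le C_b$.*

*Proof.* Put $Z=1+\|w^{(8)}\|_4+[\phi^{(8)}]+[\chi^{(8)}]$. Lemmas 6(b) and 7, together with the Gagliardo–Nirenberg inequalities, give
$$
\begin{aligned}
\|\phi^{(i)}\|_N+\|\chi^{(i)}\|_N&\le C_N\,\varepsilon^{1-i/8}Z^{i/8}&&(1\le i\le8,\ N<\infty),\\
\|w^{(i)}\|_{N_i}&\le C\,\varepsilon^{1-i/8}Z^{i/8}&&(0\le i\le8),
\end{aligned}
\tag{13}
$$
where $1/N_i=(1-i/8)/8+(i/8)/4$. Thus $N_8=4$, and $N_i>4$ for $i<8$. For $n$ such factors whose orders sum to $8$, the product of the bounds is $C\varepsilon^{n-1}Z$.

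Differentiating (9) gives
$$
\nabla(Aw')=E,\qquad E:=A\psi'+A^-(\log\Lambda)'\,w^- .
$$
By (10), up to shifts of the factors, $E$ is a sum of terms of three types, where $\mathsf e$ is a weight:

- $\mathsf e\;\Theta\circ h$, with $\|\Theta\|_p\le C\varepsilon$;
- $\mathsf e\,w\;\Theta\circ h$, with $\|\Theta\|_\infty\le C\varepsilon$;
- a constant multiple of $\mathsf e\,w^2$.

In each case $\|\Theta\|_{C^8}\le C_b$. Differentiate these terms eight times, using $h'=e^\phi$.

If a derivative falls on $\Theta$, then the remaining factors have total order at most $7$. Such a term has $L^q$ norm at most $C_bZ^{7/8}$.

Otherwise the total order is $8$, and the term contains either the small factor $\Theta\circ h$ or at least two factors from (13). Its $L^q$ norm is then at most $C\varepsilon Z$. Hölder's inequality applies here because a term of the first type contains no $w$ and is controlled by (12), with $s>q$. The other terms contain at most two factors $w^{(i)}$, each in $L^4$, and $q<2$. Thus
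$$
\|E^{(8)}\|_q\le C\varepsilon Z+C_bZ^{7/8}.
$$

The functions $G'$ and $(\log\Lambda)'$ consist of a term of the first type and multiples of $\mathsf e\,w$. The same argument gives
$$
[\phi^{(8)}]+[\chi^{(8)}]=\|G^{(9)}\|_q+\|(\log\Lambda)^{(9)}\|_q\le C\|w^{(8)}\|_4+C\varepsilon Z+C_bZ^{7/8}.
$$

Finally, $(Aw')^{(7)}$ has mean zero, so Lemma 6(b) gives $\|(Aw')^{(7)}\|_8\le C\|E^{(8)}\|_q$. The difference $A^{-1}(Aw')^{(7)}-w^{(8)}$ is a sum of products of total order $8$. Each consists of one factor $w^{(i)}$ with $i<8$ and at least one derivative of $\chi$. Since $N_i>4$, the difference has $L^4$ norm at most $C\varepsilon Z$.

Altogether, $Z\le1+C\varepsilon Z+C_bZ^{7/8}$. If $C\varepsilon\le1/2$, then $Z\le C_b$. ∎

### 4.5. Proof of Proposition 5

Fix $\kappa$ as in Lemma 7. Then choose $\varepsilon$ so small that Lemma 8 applies and Lemma 7 gives $Y<\kappa$. For $\tau\in[0,1]$, the diffeomorphism $b_\tau=\mathrm{id}+\tau(b-\mathrm{id})$ also satisfies $\mathcal E_p\le\varepsilon$.

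Let $\mathcal T$ be the set of $\tau$ for which $F_{\nu,b_\tau}$ has a KAM graph with rotation number $\alpha$ and $Y\le\kappa$. It contains $0$, with $h=\mathrm{id}$.

The set $\mathcal T$ is open in $[0,1]$. Indeed, $Y<\kappa$ on $\mathcal T$, the quantity $Y$ depends continuously on $h\in C^2$, and Lemma 3 applies.

It is also closed. Let $\tau_n\to\tau$ with $\tau_n\in\mathcal T$, and normalize $h_n(0)=0$. By Lemma 8, a subsequence of $\log h_n'$ converges in $C^7$. So the parametrizations $(h_n,\ h_n-b_{\tau_n}\circ h_n^-)$ converge in $C^8$ to a parametrization of an invariant graph of $F_{\nu,b_\tau}$, with $h'>0$ and $Y\le\kappa$. It is smooth by Lemma 2.

Hence $1\in\mathcal T$. This proves Proposition 5 and Theorem 1. ∎

## 5. Proof of Theorem 3(b)–(d)

**Part (b).** Suppose that $\Sigma$ is stable. By Lemma 1(b) and (B1), there are $k_n\to\infty$ and uniformly Lipschitz invariant graphs of $\mathcal R_{k_n}$ in a fixed compact set. By (3), any limit of these graphs is an invariant Lipschitz graph of $F$. ∎

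**Part (c).** As $\nu\to\infty$, the maps $F_{\nu,b}$ converge in $C^\infty$ to the twist map
$$
F_\infty(x,r)=(b(x)+r,\,r).
$$
An essential curve and its image under $F_\infty$ have the same maximal height. So neither lies strictly below the other, and $F_\infty$ has the intersection property.

Choose $r_*$ such that $b+r_*$ has rotation number $(\sqrt5-1)/2$. By Herman's global theorem [H79], a smooth circle diffeomorphism with this rotation number is smoothly conjugate to the rotation. So $\{r=r_*\}$ is a KAM graph of $F_\infty$. Lemma 3 does not require the limit $H$ to preserve area. It gives a KAM graph of $F_{\nu,b}$ for all large $\nu$, and part (a) applies.

For the second assertion, suppose that $F$ has an invariant graph. The map $g$ in (7) is then increasing and bi-Lipschitz, so $\min\Psi'>0$. Since $\Psi'=1+b'-b''/(\nu b')$, this means that $\nu>\max b''/(b'(1+b'))$. Now apply part (b). ∎

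**Part (d).** Suppose first that $b=\mathrm{id}+\beta$. Then $F(x,r)=(x+\beta+r,r)$. Fix $\eta$. For large $k$, apply (M) with $\gamma=1$, and Lemma 2, to $\mathcal R_k$. By (4) and Lemma 4(a), the KAM graphs cover $\{|r|\le1/2\}$ except for a set of measure $O(\eta)$.

Since $\eta$ is arbitrary, $(\iota(\Pi)\cap\mathcal N_\delta)\setminus\mathcal K$ has area $o(\delta)$. Applying finitely many iterates of $f$ gives the same along any compact arc of $\Sigma\setminus\{o\}$. The part of $\mathcal N_\delta$ within distance $\epsilon$ of $o$ has area $O(\epsilon\delta)$. So the density is $1$.

Suppose now that $b$ is not a translation. Let $x_0$ maximize $x-b(x)$. Then $b'(x_0)=1$, so $z_0=(x_0,x_0-b(x_0))$ is a fixed point of the lift (1). We show by the classical Weierstrass argument that $z_0$ lies on no invariant graph.

Given an invariant graph $u$ with circle map $g$, choose $S$ with $S'=\nu e^{\nu u}$, and put
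$$
L(x,y)=e^{\nu(y-b(x))}+S(x)-S(y).
$$
By (6),
$$
\partial_yL=\nu e^{\nu y}\bigl(e^{-\nu b(x)}-e^{-\nu b(g^{-1}(y))}\bigr),
$$
which has the sign of $y-g(x)$. Again by (6), the Lipschitz function $L(x,g(x))$ has derivative zero almost everywhere. So $L$ attains its global minimum at every point $(x,g(x))$. If $z_0$ were on the graph, then $g(x_0)=x_0$, and $x_0$ would minimize $L(x,x)=e^{\nu(x-b(x))}$. This is impossible because $x-b(x)$ is not constant.

By (3), (B1) and compactness, some disc around $z_0$ meets no invariant graph of $\mathcal R_k$ for any large $k$. By Lemma 1(a) and (b), each such $k$ gives a subset of $\mathcal N_{Ce^{-k\nu}}$, of area at least $ce^{-k\nu}$, that meets no invariant circle. So the upper density is less than $1$. ∎

## 6. Proof of Theorem 2

**Lemma 9.** *Every pair $(\nu,b)$ is realized by a smooth area-preserving diffeomorphism of the cylinder isotopic to the identity.*

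*Proof.* Let $f_0$ be the time-one map of the pendulum $\frac12y^2+\frac{\nu^2}{4\pi^2}\cos2\pi x$. Its saddle has exponent $\nu$. Use time–energy coordinates $(t,E)$ along the upper separatrix $E=0$. There $f_0$ acts by $T(t)=t+1$, and $e^{\nu t}$ and $e^{-\nu t}$ are linearizing parameters at the two ends.

Choose a diffeomorphism $\Xi$ of $\mathbb R$ equal to $\mathrm{id}$ near $-\infty$ and to $b$ near $+\infty$. Then $\Xi T\Xi^{-1}T^{-1}$ has compact support. So it is the time-one map of a compactly supported time-dependent vector field $X_\tau(t)$. The Hamiltonian $E\,X_\tau(t)$, cut off in $E$, extends it to an area-preserving diffeomorphism $\Phi$ supported away from the saddle.

The map $f=\Phi\circ f_0$ acts on the separatrix by $\Xi T\Xi^{-1}$. For this map, $W^u(e^{\nu x})$ is the point $t=\Xi(x)$, and $W^s(e^{-\nu y})$ is the point $t=\Xi(b^{-1}(y))$. So its transition is $b$. ∎

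**Part (b).** Take $b(x)=x+\frac{\nu}{2\pi^2}\sin2\pi x$. At $x=3/4$ we have $b'=1$ and $b''=2\nu$. Apply Lemma 9 and Theorem 3(c). ∎

**Part (a).** We adapt Herman's criterion for the absence of invariant graphs. Suppose that $F$ has an invariant graph, and that $b'\ge1-\mu$ and $\Psi'\le2+\mu$ for a small $\mu>0$. By (7), almost everywhere,
$$
\Psi'=g'+(b'/g')\circ g^{-1}\ge g'+\frac{1-\mu}{g'\circ g^{-1}}.
$$
Evaluate this where $g'$ is close to $\operatorname{ess\,sup}g'$, and then where $g'\circ g^{-1}$ is close to $\operatorname{ess\,inf}g'$. Both extreme values $t$ satisfy $t+(1-\mu)/t\le2+\mu$. Hence $(t-1)^2\le\mu(t+1)\le4\mu$. Substituting back gives
$$
\min\Psi'\ge2-4\sqrt\mu-\mu.
\tag{14}
$$

Fix a smooth function $\zeta\ge0$ supported in $[-1,1]$, with $\zeta(0)=\int\zeta=1$. Fix $a>36(1+2\nu)$. For small $\ell$, let $\omega_\ell$ be the periodic function with
$$
\omega_\ell'(x)=a\ell\bigl(\zeta(x/\ell)-\ell\bigr)\quad(|x|\le\tfrac12),\qquad \int_0^1e^{\nu\omega_\ell}=1 .
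$$
Then $|\omega_\ell|\le a\ell^2$. Define $b$ by $b(0)=0$ and $b'=e^{\nu\omega_\ell}$, so that $\Psi'=1+b'-\omega_\ell'$.

With $\mu=(1+2\nu)a\ell^2$, we have
$$
b'\ge1-\mu,\qquad \Psi'\le2+\mu,\qquad \Psi'(0)\le2+\mu-a\ell .
$$
If $F$ had an invariant graph, (14) would give $a\ell\le6\sqrt\mu$. This contradicts the choice of $a$. By Lemma 9 and Theorem 3(b), the pair $(\nu,b)$ is realized by a map with an unstable separatrix.

On $[-\ell,\ell]$ we have $b'''=O(1)$ and $b^{(4)}=O(1/\ell)$. On the rest of the period both are $O(\ell^2)$. Hence $\mathcal E_p=O(\ell^{1/p-1}+\ell^2)$, which tends to $0$ for $p<1$. Also $b-\mathrm{id}$ is $O(\ell)$ in $W^{3,1}$ and $O(1)$ in $W^{4,1}$. By interpolation it tends to $0$ in $W^{s,1}$ for every $s<4$. ∎

## 7. Proof of Theorem 4

In the coordinate $x$, the map $f_\lambda$ acts on its separatrix as $g_\lambda$, and $\nu=\log(1+\lambda)$. Near the two ends, $x$ and $1-x$ are linearizing parameters.

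The lower bound on $g_\lambda-\mathrm{id}$ gives an integer $n\le C/\lambda$ with $g_\lambda^n([d/2,d])\subset[1-d,1)$. On $[d/2,d]$ we also have $1-g_\lambda^n\ge(1-C\lambda)^n(1-d)\ge c$.

Each derivative of $g_\lambda^n$ is bounded uniformly in $\lambda$. Indeed, by induction on $j$, the chain rule gives
$$
\|(g_\lambda^{i+1})^{(j)}\|_\infty\le(1+C\lambda)\|(g_\lambda^{i})^{(j)}\|_\infty+C_j\lambda\qquad(0\le i<n).
$$
Therefore $B_\lambda(y)=-\log(1-g_\lambda^n(e^y))$ is bounded in every $C^j$ on $[\log(d/2),\log d]$, uniformly in $\lambda$. By the definition of the transition,
$$
b(x)=\nu^{-1}B_\lambda(\nu x)-n
$$
on an interval of length $\nu^{-1}\log2\ge1$. Hence $\|b^{(j)}\|_\infty=O(\lambda^{j-1})$ for every $j\ge2$.

Let $\beta$ be the mean of $b-\mathrm{id}$. By periodicity, $\|b-\mathrm{id}-\beta\|_{C^j}\le C\|b^{(j)}\|_\infty$. Since $j$ is arbitrary, $F_{\nu,b}$ differs from $(x+\beta+r,r)$ by $O(\lambda^N)$ in $C^l$, for every $N$.

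Fix $\eta>0$. For all small $\lambda$, and then all large $k$, (3) shows that (M) applies to $\mathcal R_k$ with $\gamma=1$. Lemma 2, Lemma 4(b) and (4) give
$$
\liminf_{\delta\to0}\frac{|\Omega_\lambda\cap(0,\delta)|}{\delta}\ge1-C\eta .
$$
Since $\eta$ is arbitrary, the theorem follows. ∎
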